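\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\F}{\operatorname{Conf}}
\newcommand{\DF}{\operatorname{DConf}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title{The exact range of Abrams' stabilization theorem for no-$k$-equal configuration spaces on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all triples $(G,k,n)$ for which the no-$k$-equal configuration space $\F^k(G,n)$ of a finite connected graph $G$ deformation retracts onto its cubical model $\DF^k(G,n)$. For $(k,n)\neq(2,3)$, this happens exactly when every path between essential vertices has at least $\lfloor n/k\rfloor+\lceil n/k\rceil$ vertices and every cycle has more than $2n/k$ vertices. The previously known sufficient bounds were $n-k+2$ and $n-k+3$. For $k=2$ this settles Abrams' conjecture that his subdivision conditions are necessary: it is true for $n\neq3$ and false for $n=3$, where we describe all counterexamples.
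\end{abstract}

\section{Introduction and main result}
For a space $X$ and integers $2\leq k\leq n$, the no-$k$-equal configuration space $\F^k(X,n)\subset X^n$ consists of the $n$-tuples in which no $k$ coordinates agree. The case $k=2$ is the usual ordered configuration space, and the case $X=\mathbb R$ is the complement of the $k$-equal arrangement \cite{BW}. In this paper $X=G$ is a finite connected graph with at least one edge, loops and multiple edges being allowed. Let $\DF^k(G,n)$ be the union of the closed product cells of $G^n$ that are contained in $\F^k(G,n)$. We ask when this finite complex can stand in for the configuration space.

\smallskip
Call a vertex \emph{essential} if its degree is not $2$. Paths have no repeated vertices, and a cycle is a subgraph homeomorphic to a circle. For $k=2$, Abrams \cite{Ab} proved that the model is a deformation retract once $G$ is subdivided enough. Prue and Scrimshaw \cite{PS} (see also \cite{KKP}) showed that it suffices to have $n$ vertices on each path between distinct essential vertices and $n+1$ on each cycle. Abrams conjectured that these two conditions are also necessary; see \cite[Conjecture~1.1]{PS}. For general $k$, Chettih \cite{Ch} obtained a stabilization theorem in homology, and Dover \cite{Do} has given homological cubical models for more general collision rules. The closest earlier result is due to Alvarado-Gardu\~no and Gonz\'alez \cite{AG}. They proved that $\DF^k(G,n)\hookrightarrow\F^k(G,n)$ is a homotopy equivalence if each path between distinct essential vertices has at least $n-k+2$ vertices and each cycle has at least $n-k+3$.

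\smallskip
We show that the true threshold is about $2n/k$, and that it is exact for each individual graph, apart from one explicit family with $(k,n)=(2,3)$. Put
$$L=L(k,n):=\lfloor n/k\rfloor+\lceil n/k\rceil .$$

\begin{definition}\label{adequate}
The graph $G$ is \emph{$(k,n)$-adequately subdivided} if
\begin{itemize}
\item[$(A.1)$] every path between distinct essential vertices has at least $L$ vertices;
\item[$(A.2)$] every cycle has more than $2n/k$ vertices.
\end{itemize}
The graph $G$ is \emph{balanced} if it is simple, every triangle has exactly two essential vertices, and every edge $uv$ with both ends essential lies on exactly $(\deg u-2)(\deg v-2)$ triangles.
\end{definition}

Condition $(A.2)$ forces $G$ to be simple. A $(2,3)$-adequately subdivided graph is balanced, since it has no triangle and no edge joining essential vertices.

\begin{theorem}[Exact stabilization theorem]\label{main}
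For $2\leq k\leq n$ the following are equivalent.
\begin{itemize}
\item[(a)] $\DF^k(G,n)$ is a $\Sigma_n$-equivariant strong deformation retract of $\F^k(G,n)$.
\item[(b)] The inclusion $\DF^k(G,n)\hookrightarrow\F^k(G,n)$ is a homotopy equivalence.
\item[(c)] The inclusion induces an isomorphism in rational homology.
\item[(d)] $G$ is $(k,n)$-adequately subdivided, or $(k,n)=(2,3)$ and $G$ is balanced.
\end{itemize}
\end{theorem}

Adequate subdivision is strictly weaker than the hypothesis of \cite{AG} whenever $3\leq k<n$. For $(k,n)=(10,100)$, for instance, the bounds $92$ and $93$ drop to $20$ and $21$. By (a), the model is also valid for the unordered spaces. For $k=2$, Definition \ref{adequate} gives back the conditions of Prue and Scrimshaw, so we obtain:

\begin{corollary}
Abrams' necessity conjecture holds for every $n\geq2$ other than $3$. For $n=3$ it is false, and the counterexamples are exactly the balanced graphs that contain a triangle.
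\end{corollary}

Here are two counterexamples. Each of them violates both conditions in the conjecture.
\begin{center}
\begin{tikzpicture}[scale=0.9]
\draw (0,0)--(5,0) (2,0)--(2.5,0.9)--(3,0);
\foreach \p in {(0,0),(1,0),(2,0),(3,0),(4,0),(5,0),(2.5,0.9)} \fill \p circle (2pt);
\draw (7,0)--(10.4,0) (7,0)--(7.7,0.7)--(8.4,0)--(7.7,-0.7)--(7,0);
\foreach \p in {(7,0),(8.4,0),(9.4,0),(10.4,0),(7.7,0.7),(7.7,-0.7)} \fill \p circle (2pt);
\end{tikzpicture}
\end{center}

Below the threshold, the model remains correct in a range of degrees.

\begin{theorem}\label{range}
Let $G$ be simple, and suppose that every cycle and every path between distinct essential vertices has at least $\mu$ vertices. Then the pair $(\F^k(G,n),\DF^k(G,n))$ is $((k-1)\mu-n)$-connected.
\end{theorem}

The number $L$ arises as follows. Line up clusters of coinciding particles so that any two neighbouring clusters contain at least $k$ particles together. In the cubical model, each cluster then needs a vertex of its own. The cheapest line of $r$ clusters has sizes $1,k-1,1,k-1,\ldots$ and uses $N(r)$ particles, where $N(2q)=qk$ and $N(2q+1)=qk+1$. Considering the two parities of $r$ gives
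\begin{equation}\label{NL}
N(r)\leq n\iff r\leq L .
\end{equation}

We follow \cite{Ab,PS,AG} in subdividing one edge at a time and passing to a limit. In place of a gradient field we cut the graph into pieces, in the spirit of \cite{ADK}, and use the permutohedral description of no-$k$-equal spaces of the line (\cite[Theorem~2.4]{Bj}; see \cite{AM} for weighted particles). Necessity is proved by intersection numbers. The cocycles we use are adapted from those for the real line due to Baryshnikov and to Dobrinskaya and Turchin; see \cite{DT}.

\section{Subdivision}
In this section we state the three results on which Theorem \ref{main} rests, and deduce the theorem from them. Fix $k$, and write $C_n(G)=\F^k(G,n)$ and $D_n(G)=\DF^k(G,n)$.

A particle \emph{touches} a vertex if that vertex is in the closure of the open cell containing the particle. To handle the symmetric group, we allow particles indexed by a finite set $I$ with positive integer weights. The \emph{load} of a vertex is the total weight of the particles touching it. Let $C_I(G)\subset G^I$ consist of the configurations with total weight at most $k-1$ at each point, and let $D_I(G)$ consist of those in which every load is at most $k-1$. For $n$ particles of weight $1$ these are $C_n(G)$ and $D_n(G)$. If $G'$ is a subdivision of $G$, then $D_I(G)\subset D_I(G')\subset C_I(G)$.

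\begin{lemma}\label{equivariant}
Let $G$ be simple.
\begin{itemize}
\item[(i)] If $D_I(G)\hookrightarrow C_I(G)$ is a weak equivalence for every $I$ of total weight $n$, then condition (a) of Theorem \ref{main} holds.
\item[(ii)] If condition (c) holds, then $\chi(D_I(G))=\chi(C_I(G))$ for every such $I$.
\end{itemize}
\end{lemma}
\begin{proof}
Order the vertices of $G$. The resulting product triangulation of $G^n$ is $\Sigma_n$-invariant, and both $D_n(G)$ and $G^n-C_n(G)$ are subcomplexes. After barycentric subdivision the latter is full, and a permutation that preserves a simplex fixes it pointwise. The standard linear retraction of the complement of a full subcomplex \cite[Lemma~70.1]{Mu} is an equivariant strong deformation retraction of $C_n(G)$ onto a finite $\Sigma_n$-complex $M\supset D_n(G)$.

The fixed sets of a subgroup $H\leq\Sigma_n$ in $C_n(G)$ and $D_n(G)$ are $C_I(G)$ and $D_I(G)$, where $I$ is the set of $H$-orbits in $\{1,\ldots,n\}$, weighted by cardinality. So (i) follows from the equivariant Whitehead theorem for the pair $(M,D_n(G))$. For (ii), take a permutation whose cycle lengths are the weights of $I$. By the Hopf trace formula, its Lefschetz number on $H_*(M,D_n(G);\Q)=0$ is $\chi(C_I(G))-\chi(D_I(G))$.
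\end{proof}

A \emph{segment} is a path, with at least one edge, whose inner vertices have degree $2$ in $G$. A \emph{branch} is a segment with both ends essential.

\begin{theorem}[Stabilization along a segment]\label{segment}
Let $G$ be simple, let $P$ be a segment with $l$ vertices, and let $G'$ be obtained by subdividing edges of $P$. For $I$ of total weight $n$, the inclusion $D_I(G)\hookrightarrow D_I(G')$ is a homotopy equivalence in each of the following cases:
\begin{itemize}
\item[(i)] $l>2n/k$;
\item[(ii)] $l\geq L$, and no edge outside $P$ joins the two ends of $P$.
\end{itemize}
For any $l$, the pair $(D_n(G'),D_n(G))$ is $((k-1)l-n)$-connected.
\end{theorem}

\begin{corollary}\label{sufficient}
If $G$ is $(k,n)$-adequately subdivided, then $D_I(G)\hookrightarrow C_I(G)$ is a weak equivalence for every $I$ of total weight $n$.
\end{corollary}
\begin{proof}
An edge $e$ lies either on a branch or on a cycle with at most one essential vertex. In the first case let $P$ be the branch. Either (ii) applies to it, or it forms a cycle together with one more edge, and then (i) applies. In the second case delete from the cycle an edge other than $e$, incident to the essential vertex if there is one. This leaves a segment $P\supset e$ containing all the vertices of the cycle, and (i) applies. Thus subdividing $e$ is a homotopy equivalence on the models. It also preserves $(A.1)$ and $(A.2)$.

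Hence $D_I(G)\hookrightarrow D_I(G_j)$ is a homotopy equivalence for the $j$-th barycentric subdivision $G_j$ of $G$. Give the edges of $G$ length $1$. On a compact subset of $C_I(G)$, the diameters of the sets of particles of total weight at least $k$ have a positive lower bound. Particles touching a common vertex of $G_j$ are within $2^{1-j}$ of each other. So every compact subset of $C_I(G)$ lies in some $D_I(G_j)$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
The segments $P$ in the preceding proof have at least $\mu$ vertices, and the hypothesis survives subdivision. Repeat that proof using the last assertion of Theorem \ref{segment}.
\end{proof}

\begin{theorem}[Obstructions]\label{obstruction}
Assume condition (c) of Theorem \ref{main}.
\begin{itemize}
\item[(i)] $G$ is simple, and every cycle with at most one essential vertex has more than $2n/k$ vertices.
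\item[(ii)] Every branch has at least $L$ vertices, unless $(k,n)=(2,3)$ and the branch is a single edge whose ends both have degree at least $3$.
\end{itemize}
\end{theorem}

For a simple graph $G$, define
$$\df(G):=\sum_{\text{edges }uv}(\deg u-2)(\deg v-2)\;-\;\#\{\text{triangles of }G\}.$$

\begin{proposition}[Three particles]\label{three}
Let $k=2$ and let $G$ be simple.
\begin{itemize}
\item[(i)] $\chi(C_3(G))-\chi(D_3(G))=6\df(G)$.
\item[(ii)] If $G$ is balanced, then $D_3(G)\hookrightarrow C_3(G)$ is a weak equivalence.
\item[(iii)] Suppose that every triangle has at least two essential vertices and that no edge joins a leaf to an essential vertex. If $\df(G)=0$, then $G$ is balanced.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (a)$\Rightarrow$(b)$\Rightarrow$(c). The implication (d)$\Rightarrow$(a) follows from Lemma \ref{equivariant}(i), Corollary \ref{sufficient} and Proposition \ref{three}(ii). (For $k=2$, the spaces $C_I(G)$ and $D_I(G)$ are empty unless all weights are $1$.)

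Assume (c). If $(k,n)=(2,3)$, then Theorem \ref{obstruction} and parts (i) and (iii) of Proposition \ref{three} show that $G$ is balanced. Otherwise $(A.1)$ follows from Theorem \ref{obstruction}(ii), since every path between distinct essential vertices contains a branch. By Theorem \ref{obstruction}(i), it remains to check $(A.2)$ for a cycle with at least two essential vertices. Such a cycle has at least $\max\{3,2L-2\}\geq L+1>2n/k$ vertices.
\end{proof}

\section{The packing lemma}
Let $P$ be a path with $l\geq2$ vertices, let $J$ be a weighted set of total weight $m$, and let $0\leq a,b\leq k-1$. Define $E(P)=E(P,J;a,b)\subset P^J$ to consist of the configurations in which all loads are at most $k-1$, even after $a$ is added to the load of the first vertex and $b$ to that of the last. For a subdivision $P'$ of $P$ we have $E(P)\subset E(P')$.

\begin{lemma}\label{packing}
The inclusion $E(P)\hookrightarrow E(P')$ is a homotopy equivalence if
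$$m+a+b<N(l+1)\qquad\text{or}\qquad 2m+a+b<kl .$$
If all weights are $1$, the pair $(E(P'),E(P))$ is $((k-1)l-m-a-b)$-connected in any case.
\end{lemma}
\begin{proof}
We may assume $J\neq\varnothing$. Identify $P$ with $[1,l]$, the vertices being the integers. For an ordered partition $\pi=(B_1,\ldots,B_r)$ of $J$ into non-empty blocks, let $Q_\pi$ be the polyhedron of those configurations in $E(P)$ in which each block $B_s$ sits at a single point $y_s$, with $y_1\leq\cdots\leq y_r$. Say that $\pi$ \emph{fits on $P$} if $Q_\pi\neq\varnothing$. In that case every block has weight at most $k-1$.

\smallskip\noindent\textbf{Step 1: if $\pi$ fits, then $Q_\pi$ is contractible.}
Put $z_0=1$. Recursively, let $z_s$ be the least vertex $\geq z_{s-1}$ that has room for $B_s$, given $a$, $b$ and the blocks $B_1,\ldots,B_{s-1}$ placed at $z_1,\ldots,z_{s-1}$. Let $Q^s\subset Q_\pi$ be defined by $y_1=z_1,\ldots,y_s=z_s$, so that $Q^0=Q_\pi$.

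For $y\in Q^{s-1}$, the vertex $\lfloor y_s\rfloor$ has room for $B_s$. Hence $z_s$ exists and $z_s\leq\lfloor y_s\rfloor$. Slide $y_s$ linearly to $z_s$. A newly touched vertex $j$ satisfies $z_s\leq j<\lfloor y_s\rfloor$, so no later block touches it. If $j=z_s$, there is room by definition. If $j>z_s$, then $j$ is an inner vertex that no other block touches. So $Q^{s-1}$ deformation retracts onto $Q^s$. Finally, $Q^r$ is a point.

\smallskip\noindent\textbf{Step 2: the permutohedron.}
The ordered partitions of $J$ index the faces of the permutohedron. The face $\pi$ has dimension $\sum_s(|B_s|-1)$, and its faces are the refinements of $\pi$. Since $Q_\pi\subset Q_\rho$ when $\rho$ refines $\pi$, the partitions that fit on $P$ form a subcomplex $\Pi(P)$. We have the two projections
$$E(P)\longleftarrow\operatorname*{hocolim}_{\pi\text{ fits}}Q_\pi\longrightarrow\Pi(P).$$
The first is a homotopy equivalence because each point of $E(P)$ has a unique coarsest $\pi$ with that point in $Q_\pi$. The second is one by Step 1. (These are the Projection and Homotopy Lemmas of \cite{ZZ}.) The same holds for $P'$, compatibly with the inclusions. We may therefore replace $(E(P'),E(P))$ by $(\Pi(P'),\Pi(P))$.

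\smallskip\noindent\textbf{Step 3: partitions that do not fit.}
Let $\pi$ be a face of $\Pi(P')$ not in $\Pi(P)$. List $a$, the weights of $B_1,\ldots,B_r$, and $b$, in this order, omitting zeros. Pack these items into bins $1,2,\ldots$ of capacity $k-1$, opening a new bin whenever the next item does not fit into the current one. If at most $l$ bins were used, we could move the item $b$ to bin $l$ and obtain a point of $Q_\pi$. So at least $l+1$ bins are used.

For $j\leq l$ let $\beta_j$ be the content of bin $j$, and let $\beta_{l+1}$ be the total content of the later bins. Let $\alpha_j$ be the first item in bin $j$. Then
\begin{equation}\label{bins}
\sum_{j=1}^{l+1}\beta_j=m+a+b,\qquad \beta_j+\alpha_{j+1}\geq k\ \ (1\leq j\leq l),\qquad \beta_j\geq\alpha_j\geq1,
\end{equation}
and also $\beta_1\geq a$ and $\beta_{l+1}\geq b$. Grouping the $\beta_j$ in consecutive pairs gives $m+a+b\geq N(l+1)$. Moreover
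$$kl\leq\sum_{j=1}^l(\beta_j+\beta_{j+1})=2(m+a+b)-\beta_1-\beta_{l+1}\leq 2m+a+b .$$
So under either hypothesis of the lemma no such $\pi$ exists, and $\Pi(P)=\Pi(P')$.

Finally, suppose all weights are $1$. The items $\alpha_2,\ldots,\alpha_l$ are neither first nor last in the list, so they are sizes of distinct blocks of $\pi$. By (\ref{bins}),
$$m+a+b\geq\sum_{j=2}^l(k-\alpha_j)+k=(k-1)l+1-\sum_{j=2}^l(\alpha_j-1)\geq(k-1)l+1-\dim\pi .$$
Thus every face of $\Pi(P')$ outside $\Pi(P)$ has dimension greater than $(k-1)l-m-a-b$.
\end{proof}

\section{Gluing}
\begin{proof}[Proof of Theorem \ref{segment}]
Let $u,v$ be the ends of $P$, and let $P'\subset G'$ be its subdivision. An \emph{outer cell} $\sigma$ consists of a subset $T\subset I$ and an open product cell of $G^T$, none of whose factors is a cell of $P$, in which all loads are at most $k-1$. We allow $T=\varnothing$. Let $a$ and $b$ be the loads that $\sigma$ puts on $u$ and $v$, and let $m$ be the weight of $I-T$. Set
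$$E_\sigma=E(P,I-T;a,b),\qquad E'_\sigma=E(P',I-T;a,b).$$
Particles outside $P$ touch no inner vertex of $P$. Hence $D_I(G)$ is the disjoint union of the sets $\sigma\times E_\sigma$, and $D_I(G')$ is that of the sets $\sigma\times E'_\sigma$.

Let $X_d$ be the union of $D_I(G)$ and the sets $\sigma\times E'_\sigma$ with $\dim\sigma\leq d$. These subcomplexes filter $D_I(G')$, starting from $X_{-1}=D_I(G)$. The complex $X_d$ is obtained from $X_{d-1}$ by attaching, for each outer cell $\sigma$ of dimension $d$, the product $\overline\sigma\times E'_\sigma$ along
\begin{equation}\label{attach}
(\partial\overline\sigma\times E'_\sigma)\cup(\overline\sigma\times E_\sigma).
\end{equation}
If $E_\sigma\hookrightarrow E'_\sigma$ is a homotopy equivalence, the product deformation retracts onto (\ref{attach}).

We have $m+a\leq n$ and $m+b\leq n$. In case (i), therefore, $2m+a+b\leq2n<kl$. In case (ii) no outer particle touches both $u$ and $v$, so $m+a+b\leq n<N(l+1)$ by (\ref{NL}). In both cases Lemma \ref{packing} applies to every $\sigma$, and $X_d$ deformation retracts onto $X_{d-1}$.

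For the last assertion all weights are $1$. An outer particle touching both $u$ and $v$ lies on an edge, so $m+a+b\leq n+d$. By Lemma \ref{packing}, the pair $(E'_\sigma,E_\sigma)$ is $((k-1)l-n-d)$-connected. Its product with $(\overline\sigma,\partial\overline\sigma)$ is then $((k-1)l-n)$-connected, and so is $(X_d,X_{d-1})$.
\end{proof}

\section{Three particles}
Here $k=2$, $n=3$ and $G$ is simple. Let $uv$ be an edge lying on $t$ triangles, and let $G'$ be obtained by inserting a vertex $w$ in $uv$. Define a bipartite graph $\Lambda$ as follows. Its vertices are the edges of $G$ at $u$ and the edges of $G$ at $v$, other than $uv$. Two of them are adjacent when they are disjoint in $G$. Thus $\Lambda$ is $K_{\deg u-1,\deg v-1}$ with $t$ disjoint edges removed, and
$$1-\chi(\Lambda)=(\deg u-2)(\deg v-2)-t=\df(G)-\df(G').$$

\begin{lemma}\label{link}
We have $\chi(D_3(G'))-\chi(D_3(G))=6(1-\chi(\Lambda))$. If $\Lambda$ is a tree, then $D_3(G')$ collapses onto a subdivision of $D_3(G)$.
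\end{lemma}
\begin{proof}
A cell of $D_3(G')$ lies outside $D_3(G)$ exactly when one particle occupies $uw$, $w$ or $wv$, and the cell $\rho$ occupied by the other two particles touches $u$ or $v$. Let $Y$ be the subcomplex obtained by discarding the cells for which $\rho$ touches both $u$ and $v$.

If $\rho$ touches $u$ but not $v$, the possible cells are $w\times\rho$ and $wv\times\rho$, and we pair them. We proceed symmetrically if $\rho$ touches $v$ but not $u$. Removing these pairs in order of decreasing $\dim\rho$ collapses $Y$ onto the subdivided $D_3(G)$.

In a discarded cell, one particle is at $w$, a second is at $u$ or on an edge at $u$, and the third is at $v$ or on an edge at $v$. There are six ways to assign the labels, and cells with different assignments are not incident. For each assignment, the cells form a copy of the face poset of $\Lambda$, including the empty face, with dimensions raised by one. This gives the Euler characteristic.

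If $\Lambda$ is a tree, collapse it to a vertex and then pair that vertex with the empty face. Performing the corresponding elementary collapses in all six copies takes $D_3(G')$ to $Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
(i) By Lemma \ref{link}, the number $\chi(D_3(G))+6\df(G)$ is unchanged by subdivision. The barycentric subdivision of $G$ is $(2,3)$-adequately subdivided and has $\df=0$. By Corollary \ref{sufficient}, the number equals $\chi(C_3(G))$.

\smallskip
For the other two parts, call an edge \emph{short} if both its ends are essential.

(ii) Let $uv$ be a short edge of a balanced graph. A leaf lies on no triangle, so $\deg u,\deg v\geq3$. Now
$$(\deg u-2)(\deg v-2)=t\leq\min\{\deg u,\deg v\}-1 .$$
Either the degrees are $3,3$ and $t=1$, or they are $3,4$ and $t=2$. In both cases $\Lambda$ is a path, so $D_3(G)\hookrightarrow D_3(G')$ is a homotopy equivalence. The graph $G'$ is again balanced, because each triangle of $G$ contains only one short edge. After all short edges have been subdivided, the graph is $(2,3)$-adequately subdivided, and Corollary \ref{sufficient} applies.

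\smallskip
(iii) For a short edge $uv$, let $t_i$ be the number of triangles on $uv$ with exactly $i$ essential vertices, and put
$$\df(uv)=(\deg u-2)(\deg v-2)-t_2-t_3/3 .$$
By hypothesis, the ends of short edges have degree at least $3$, and $\df(G)$ is the sum of the $\df(uv)$ over short edges. Call $uv$ \emph{special} if $\deg u=\deg v=3$ and $t_2+t_3=2$. If $uv$ is not special, then $t_2+t_3\leq\min\{\deg u,\deg v\}-1$ implies $t_2+t_3\leq(\deg u-2)(\deg v-2)$. In that case $\df(uv)\geq\frac23t_3$, and $\df(uv)=0$ only if $t_3=0$ and $t_2=(\deg u-2)(\deg v-2)$.

There are three kinds of special edge.
\begin{itemize}
\item If $t_2=2$, then $G$ is $K_4$ minus an edge, and $\df(G)=-1$. This is excluded.
\item If $t_3=2$, then $\df(uv)=1/3$.
\item If $t_2=t_3=1$, then $\df(uv)=-1/3$. Let $uvz$ be the triangle with $z$ essential. The third neighbour of $u$ and $v$ is adjacent only to $u$ and $v$. So $uz$ and $vz$ lie on no other triangle, and each contributes at least $2/3$. They are not used in this way by any other special edge.
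\end{itemize}
Thus a special edge would force $\df(G)>0$. Hence there is none, all $\df(uv)$ vanish, and $G$ is balanced.
\end{proof}

\section{The walls}
We turn to Theorem \ref{obstruction}. Homology is taken with rational coefficients. Let $\widehat G$ be $G$ with a ray attached at each leaf. For $k\leq m\leq n$, the configurations in $C_m(\widehat G)$ that avoid all vertices of degree at least $3$ form an open subset, which is a smooth manifold. A \emph{wall} is a smoothly embedded open cell $W$ in this manifold that is closed in $C_m(\widehat G)$ and disjoint from $D_m(G)$.

By excision, the Thom class of $W$ is a class in $H^*(C_m(\widehat G),C_m(\widehat G)-W)$. It restricts to $H^*(C_m(G),D_m(G))$. Forgetting the last $n-m$ particles maps the pair $(C_n(G),D_n(G))$ to $(C_m(G),D_m(G))$. We get the following criterion.

\begin{lemma}\label{wall}
If the projection of some cycle of $C_n(G)$, absolute or relative to $D_n(G)$, has non-zero intersection number with a wall, then condition (c) of Theorem \ref{main} fails. \qed
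\end{lemma}

In all our walls, $\{1,\ldots,m\}$ is partitioned into blocks $B_1,\ldots,B_r$, and the block $B_s$ sits at a single point $y_s$. The blocks will satisfy $1\leq|B_s|\leq k-1$ and $|B_s|+|B_{s+1}|=k$. In particular, consecutive blocks cannot coincide in $C_m(\widehat G)$, and cannot touch a common vertex in $D_m(G)$.

The following cycle will be used repeatedly. Given $k$ particles and a point $c$ inside an arc, their \emph{small sphere} at $c$ is the $(k-2)$-sphere
$$\sum_i(x_i-c)=0,\qquad\sum_i(x_i-c)^2=\varepsilon^2 .$$
For $k=2$ we read it as the difference of its two points. It contains no $k$-fold collision. If the particles are those of $B_s\cup B_{s+1}$, it meets the half-plane $\{y_s<y_{s+1}\}$ transversally in one point.

\subsection*{Cycles}
\begin{proof}[Proof of Theorem \ref{obstruction}(i)]
Let $Z\subset G$ be a cycle with $g\leq2n/k$ vertices, and assume that $Z$ has at most one essential vertex or that $g=2$. This includes loops and double edges, as $2n/k\geq2$. We show that (c) fails.

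Put $r=\max\{g,2\}$. Let $|B_s|=\lceil k/2\rceil$ for odd $s$ and $|B_s|=\lfloor k/2\rfloor$ for even $s$. Then $m=\lceil rk/2\rceil\leq n$ and $|B_r|+|B_1|\geq k$. Identify $Z$ with $\mathbb R/\mathbb Z$, the vertices being the multiples of $1/g$.

If $Z$ has at most one essential vertex, arrange that no vertex other than $0$ is essential, and set
$$W=\{\,0<y_2<\cdots<y_r<1,\quad y_1=y_2(1-y_r)\,\}.$$
Here $0<y_1<y_2$. On the boundary of the parameter simplex, two cyclically consecutive blocks collide, so $W$ is closed in $C_m(\widehat G)$. A point of $W\cap D_m(G)$ would satisfy $\lfloor gy_{s+1}\rfloor\geq\lceil gy_s\rceil+1$ for all $s<r$. This gives $gy_r\geq r\geq g$, which is impossible. So $W$ is a wall. If instead $g=2$ and both vertices are essential, use the wall
$$W=\{\,0<y_2<1/2,\quad y_1=-y_2\,\}.$$

Let $\Delta=Z^m-C_m(Z)$. In either case the closure of $W$ defines a class in $H_{r-1}(Z^m,\Delta)$. This is the class of the simplex
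$$S=\{\,0=y_1\leq y_2\leq\cdots\leq y_r\leq1\,\}.$$
Indeed, in the first case we shrink $y_1$ linearly to $0$, and in the second we rotate each configuration through $y_2$. Both homotopies keep the boundary in $\Delta$. We claim that $[S]\neq0$.

\smallskip\noindent\textbf{Case $r=2$.} Here $m=k$ and $\Delta$ is the diagonal circle. For $i\in B_1$ and $j\in B_2$, the map $x_j-x_i\colon(Z^m,\Delta)\to(Z,0)$ sends $[S]$ to a generator of $H_1(Z,0)$.

\smallskip\noindent\textbf{Case $r=2q\geq4$.} Take the product of the small spheres of $B_1\cup B_2$, \ldots, $B_{r-1}\cup B_r$ at $q$ distinct points of $Z$, in this cyclic order. Rotate it once around $Z$. The resulting cycle in $C_m(Z)$ meets $S$ transversally in exactly one point: the cyclic order of the blocks singles out a point on each sphere, and the equation $y_1=0$ determines the angle.

\smallskip\noindent\textbf{Case $r=2q+1$.} We use the periodicity (``carrying'') cocycle familiar from the Hochschild cohomology of $\Q[x]/(x^k)$. The torus $Z^m$ is a semi-simplicial complex whose $p$-simplices are the ordered partitions $(A_0|\cdots|A_p)$ of $\{1,\ldots,m\}$ in which only $A_0$ may be empty. The set $A_0$ sits at $0$, and the other sets follow in order. The face $\partial_i$ merges $A_i$ with $A_{i+1}$, indices being taken modulo $p+1$. The subcomplex $\Delta$ consists of the simplices with some $|A_i|\geq k$.

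Define a $2q$-cochain $f$ to be $1$ on the simplices outside $\Delta$ that satisfy $|A_{2j-1}|+|A_{2j}|\geq k$ for $1\leq j\leq q$, and $0$ on all others. Then $f(S)=1$. To see that $f$ is a cocycle, take a $(2q+1)$-simplex $\tau$ outside $\Delta$. Let $h_i$ be $1$ if $|A_i|+|A_{i+1}|\geq k$ and $0$ otherwise, and put
$$T_j=(h_1h_3\cdots h_{2j-1})(h_{2j+2}h_{2j+4}\cdots h_{2q}),\qquad 0\leq j\leq q .$$
Then $f(\partial_0\tau)=(1-h_0)T_0$ and $f(\partial_{2q+1}\tau)=(1-h_{2q+1})T_q$. For $1\leq j\leq q$ we have
$$f(\partial_{2j}\tau)-f(\partial_{2j-1}\tau)=(h_1h_3\cdots h_{2j-3})(h_{2j-1}-h_{2j})(h_{2j+2}\cdots h_{2q})=T_j-T_{j-1}.$$
(Both sides vanish when $|A_{2j-1}|+|A_{2j}|+|A_{2j+1}|<k$.) Summing,
$$f(\partial\tau)=h_1h_3\cdots h_{2q+1}-h_0h_2\cdots h_{2q}.$$
Either product could be non-zero only if $m\geq(q+1)k$, whereas $m=qk+\lceil k/2\rceil$. So $f$ is a cocycle of $(Z^m,\Delta)$, and the claim follows.

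\smallskip
By Lefschetz duality in the torus, some cycle of $C_m(Z)$ has non-zero intersection number with $W$. It remains to lift this cycle to $C_n(Z)$. For $j\geq k$, the forgetful map $C_{j+1}(Z)\to C_j(Z)$ has the section $x\mapsto(x,x_1+\varepsilon(x))$, where $\varepsilon(x)>0$ is half the least diameter of $k$ of the particles of $x$. Indeed, $k-1$ old particles at $x_1+\varepsilon(x)$ would form, with the first particle, $k$ particles of diameter $\varepsilon(x)$. So the cycle lifts, and Lemma \ref{wall} applies.
\end{proof}

\subsection*{Branches}
From now on $G$ is simple, and $P$ is a branch with ends $u,v$ and with $l<L$ vertices. Put $r=L\geq3$. Let $|B_s|=1$ for odd $s$ and $|B_s|=k-1$ for even $s$. Then $m=N(r)\leq n$ by (\ref{NL}).

Identify $P$ with $[0,1]$, where $u=0$, and prolong it to an open arc $A=(-1,2)$ in $\widehat G$. At a leaf, the prolongation is the whole attached ray. At an end of degree at least $3$, it is a short initial piece of another edge, parametrized linearly. Define $W$ by $-1<y_1<\cdots<y_r<2$ together with
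$$y_1=-y_2/3\ \text{ if }\deg u\geq3,\qquad y_r-1=(1-y_{r-1})/3\ \text{ if }\deg v\geq3 .$$

The first equation forces $-2/3<y_1<0<y_2$, and the second forces $y_{r-1}<1<y_r<5/3$. So $W$ is an open convex cell whose configurations avoid the vertices of degree at least $3$. At a limit point of $W$ in $\widehat G^m$ that is not in $W$, two consecutive blocks collide. Hence $W$ is closed in $C_m(\widehat G)$.

A particle at $y\in A\cap G$ touches the last vertex of $P$ that does not exceed $\max\{y,0\}$. At a point of $W\cap D_m(G)$, these vertices would increase strictly from each block to the next, giving $r\leq l$. Therefore $W$ is a wall.

\begin{lemma}\label{long}
Condition (c) fails, unless $L=3$ and both $u$ and $v$ have degree at least $3$.
\end{lemma}
\begin{proof}
Group the blocks into consecutive pairs, leaving one odd-numbered block single if $r$ is odd. Do so in such a way that $B_1,B_2$ form a pair if $\deg u\geq3$, and $B_{r-1},B_r$ form a pair if $\deg v\geq3$. This is possible outside the excluded case: for odd $r\geq5$ leave out $B_3$, and for $r=3$ leave out a block next to a leaf.

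Assign to the groups small disjoint regions, in order along $P$. The first pair gets a neighbourhood of $u$ if $\deg u\geq3$, and the last pair gets a neighbourhood of $v$ if $\deg v\geq3$. Every other group gets an open interval inside $P$. Within the product of these regions, $W$ is a product with one factor for each group. For each group we give a cycle that meets its factor transversally in one point.

For the single block, which is one particle, take a point. For a pair in an interval, take the small sphere.

For a pair at $u$ or $v$, we use a version of the usual star class. Consider a tripod at that vertex, with leg $0$ along $P$, leg $1$ along $A-P$, and leg $2$ along a third edge. The $k$-tuples in the tripod whose distances to the centre add up to $\varepsilon$ form the join of $k$ copies of $\{0,1,2\}$. Write $\mathbf e_{i_1}\otimes\cdots\otimes\mathbf e_{i_k}$ for the top simplex in which the $j$-th particle is on leg $i_j$. The $k$-fold collisions lie in the interiors of the three simplices $\mathbf e_i^{\otimes k}$. List first the $p$ particles of the outer block ($B_1$ or $B_r$), and then the other $q=k-p$. The chain
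$$(\mathbf e_1-\mathbf e_2)^{\otimes p}\otimes(\mathbf e_0-\mathbf e_2)^{\otimes q}-(\mathbf e_0-\mathbf e_2)^{\otimes p}\otimes(\mathbf e_1-\mathbf e_2)^{\otimes q}$$
is a $(k-1)$-cycle, being a difference of joins of reduced $0$-cycles. Each $\mathbf e_i^{\otimes k}$ has coefficient $0$ in it, and $\mathbf e_1^{\otimes p}\otimes\mathbf e_0^{\otimes q}$ has coefficient $1$. The corresponding factor of $W$ is a ray crossing the interior of this last simplex once.

Take the product of all these cycles, and put the other $n-m$ particles at distinct points outside the regions. We obtain a cycle of $C_n(G)$ whose projection has intersection number $\pm1$ with $W$. Lemma \ref{wall} applies.
\end{proof}

\section{The short edge}
The case left open by Lemma \ref{long} has $L=3$, that is, $k<n<2k$, and $P$ is an edge $uv$ with $\deg u,\deg v\geq3$. For $k=2$ this is the exception allowed in Theorem \ref{obstruction}(ii). The following lemma therefore completes the proof of Theorem \ref{obstruction}, and with it the proof of Theorem \ref{main}.

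\begin{lemma}
Let $G$ be simple, and let $uv$ be an edge with $\deg u,\deg v\geq3$. If $k\geq3$ and $k<n<2k$, then condition (c) fails.
\end{lemma}
\begin{proof}
We use the same wall $W$, with $B_1=\{1\}$, $B_2=\{2,\ldots,k\}$ and $B_3=\{k+1\}$, but now with a relative cycle. Choose distinct neighbours $u_1,u_2\neq v$ of $u$ and distinct neighbours $v_1,v_2\neq u$ of $v$, such that $A$ runs into $uu_1$ and $vv_1$. Some $u_i$ may equal some $v_j$. The product of closed arcs
$$K=(u_1uu_2)\times(uv)^{k-1}\times(v_1vv_2)\subset G^{k+1}$$
is a cube of dimension $k+1$. Let $X$ be the union of the facets on which $x_1\in\{u_1,u_2\}$ or some $x_i$ with $2\leq i\leq k$ equals $v$. Let $Y$ be the union of the remaining facets, on which $x_{k+1}\in\{v_1,v_2\}$ or some such $x_i$ equals $u$.

The load of $u$ is at most $k-1$ on $X$, and the load of $v$ is at most $k-1$ on $Y$. Any other vertex can be touched only by particles $1$ and $k+1$, so its load is at most $2\leq k-1$. Hence $X\cap Y\subset D_{k+1}(G)$. Also, the interior of $K$ lies in $C_{k+1}(G)$.

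The wall is an open straight segment in the interior of $K$. Its endpoint with $y_2=0$ lies in $Y-X$, and its endpoint with $y_2=1$ lies in $X-Y$. Radial coordinates centred at a point $o\in W$ identify $K-\{o\}$ with $\partial K\times(0,1]$. In these coordinates,
$$\zeta=\big(X\times\{1/2\}\big)\cup\big((X\cap Y)\times[1/2,1]\big)$$
carries a relative $k$-cycle of $(C_{k+1}(G),D_{k+1}(G))$. It is oriented by regarding $X$ as part of $\partial K$. It meets $W$ in one point. The intersection is topologically transverse, because $W-\{o\}$ consists of two radii and $X$ is a neighbourhood in $\partial K$ of the end of one of them.

We now place the other $n-k-1\leq k-2$ particles at vertices different from $u$ and $v$. Let $\nu\geq4$ be the number of vertices of $G$. Reserve one unit of load at each of $u_1,u_2$ for particle $1$, and one at each of $v_1,v_2$ for particle $k+1$. This leaves room for
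$$(k-1)(\nu-2)-4$$
particles. That is at least $n-k-1$ if $\nu\geq5$, if $k\geq4$, or if $(k,n)=(3,4)$. In these cases $\zeta$ lifts to a relative cycle of $(C_n(G),D_n(G))$, and Lemma \ref{wall} applies.

There remains the case $(k,n,\nu)=(3,5,4)$. Here $G$ is $K_4$ or $K_4$ minus an edge, so $\df(G)$ is $2$ or $-1$. Let $I$ have three elements, of weights $2,2,1$. Any two of them have total weight at least $3$, so
$$C_I(G)=\F^2(G,3)\qquad\text{and}\qquad D_I(G)=\DF^2(G,3).$$
These spaces have different Euler characteristics by Proposition \ref{three}(i). By Lemma \ref{equivariant}(ii), condition (c) fails.
\end{proof}

\end{document}
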